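\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ms}{(X,\d,\mm)}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cp}{cap}

\begin{document}

\title[Sharp conditions for the Maz'ya--Shaposhnikova formula]{On the Maz'ya--Shaposhnikova formula in metric measure spaces: necessary and sufficient conditions, a sharp threshold and rigidity}
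\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the generalized Maz'ya--Shaposhnikova formula on an arbitrary metric measure space. If the mollifiers satisfy a moment condition, the limit exists for all functions of finite energy if and only if the tails of the mollifiers are uniformly bounded and converge. The moment condition is optimal: when it fails, there are two spaces with the same volumes of balls such that the formula holds on only one of them. For the fractional seminorms the condition reads $p>N-1$. In this range, an ${\rm RCD}(0,N)$ space with positive asymptotic volume ratio satisfies the formula if and only if it is non-collapsed.
\end{abstract}

\maketitle

\section{Introduction}

For $0<s<1$ and $p\ge1$, the fractional Sobolev seminorm of a function $u$ on $\R^N$ is given by
\[
[u]_{s,p}^p:=\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,\d x\,\d y .
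\]
Two classical theorems describe the ends of this scale. Bourgain, Brezis and Mironescu \cite{BBM} showed that
\begin{equation}\tag{BBM}
\lim_{s\uparrow1}\,(1-s)[u]_{s,p}^p=K_{p,N}\|\nabla u\|_p^p\qquad\text{for }u\in W^{1,p}(\R^N),
\end{equation}
and Maz'ya and Shaposhnikova \cite{MS} showed that
\begin{equation}\label{MS}\tag{MS}
\lim_{s\downarrow0}\,s[u]_{s,p}^p=\frac{2N\omega_N}{p}\|u\|_p^p\qquad\text{for }u\in\bigcup_{0<s<1}W^{s,p}(\R^N),
\end{equation}
where $\omega_N$ is the volume of the unit ball.

Han and Pinamonti \cite{HP} proposed an extension of \eqref{MS} to metric measure spaces $\ms$ and general mollifiers, in which the constant is the limiting mass of the tails of the mollifiers; see also \cite{Han}. With Xu and Zambanini \cite{HPXZ} they proved such a formula under a uniform bound on the tails, and raised the problem of finding necessary and sufficient conditions. For convolution kernels on $\R^N$ this problem is treated in \cite{DDGP,NS}. On metric measure spaces, Gao, Yu and Zhang \cite{GYZ} characterized the existence of the fractional limit by a Ces\`aro mean of the volume, assuming $\mm(B_r(x))\le Cr^N$ for all $x$ and $r\ge1$. Pinamonti \cite{Pin} obtained a characterization for general interaction measures, assuming that their marginals are uniformly bounded and converge weakly-$*$. Thus a uniform bound is a standing hypothesis in \cite{HPXZ,GYZ,Pin}.

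In this paper we assume no such bound, and we determine exactly when it is forced by the formula. Our main result (Theorem \ref{th:main}) characterizes the validity of the formula on every metric measure space, provided the mollifiers satisfy a moment condition \eqref{P}. No doubling, growth or connectedness assumption is made. Sufficiency is close to the results just quoted, and the new part is necessity. There are two obstacles: Lipschitz functions may have infinite energy, and short-range interactions may control the long-range ones through a Poincar\'e inequality. If \eqref{P} fails, these effects do occur, and no criterion in terms of the volumes of balls can exist (Theorem \ref{th:sharp}). For kernels with no structure at all, we give necessary and sufficient conditions on the class of Lipschitz functions (Proposition \ref{prop:lip}).

For the fractional seminorms, \eqref{P} means $p>N-1$. In this range we remove the growth hypothesis from the characterization of \cite{GYZ} (Theorem \ref{th:frac}). We also characterize the formula associated with the volume entropy (Theorem \ref{th:ent}). These two results correct the corresponding statements of \cite{HP}; see Example \ref{ex}. Finally, we show that the formula detects the non-collapsed spaces among ${\rm RCD}(0,N)$ spaces with Euclidean volume growth (Theorem \ref{th:rig}).

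\medskip
\noindent{\bf Plan of the paper.}
Subsection \ref{s:gen} contains the characterization and the proof of its optimality. Subsection \ref{s:app} deals with the fractional and the exponential mollifiers, and subsection \ref{s:rig} with rigidity.

\section{Main results}
\subsection{General theory}\label{s:gen}

Throughout, $1\le p<\infty$, the metric space $(X,\d)$ is complete and separable, and $\mm$ is a Borel measure with full support which is finite on bounded sets. Balls are open, and kernels vanish on the diagonal.

\begin{assumption}\label{ass}
The mollifiers $\rho_n$, $n\in\N$, are symmetric Borel functions on $X\times X$. There are $\Lambda\ge1$ and non-increasing $\varphi_n:(0,\infty)\to(0,\infty)$ such that
\[
\Lambda^{-1}\varphi_n(\d(x,y))\le\rho_n(x,y)\le\Lambda\varphi_n(\d(x,y))\qquad\text{for }x\ne y,
\]
and the following hold.
\begin{itemize}
\item[1)] For all $k$ and $R$, $\ \lim_{n}\sup_{0<r\le R}\varphi_n(r)/\varphi_k(r)=0$.
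\item[2)] For all $k$, $\ \limsup_{n}\liminf_{r\to\infty}\varphi_n(r)/\varphi_k(r)=\infty$.
\item[3)] There is $\theta\in(0,1]$ such that for every $n$ there is $n'\ge n$ with $\varphi_{n'}(r+1)\ge\theta\varphi_n(r)$ for all $r\ge1$.
\end{itemize}
\end{assumption}

Item 1) holds if $\varphi_n\to0$ pointwise and $\varphi_n/\varphi_k$ is non-decreasing for $n>k$, which is the structure used in \cite{HP,HPXZ}. Items 2) and 3) are needed only for necessity. Item 2) excludes families such as $\varphi_n=\varphi_1/n$, whose energies trivially tend to zero; for item 3) see Remark \ref{rem:3}. Examples are $s_nr^{-N-s_np}$ and $s_ne^{-(h+s_n)r}$ with $s_n\downarrow0$, and $n^{-N/2}e^{-r^2/n}$.

We define the energies and the tails by
\[
\E_n(u):=\iint|u(x)-u(y)|^p\rho_n(x,y)\,\d\mm(x)\d\mm(y),\qquad
\tau_{n,R}(x):=\int_{B_R^c(x)}\rho_n(x,y)\,\d\mm(y),
\]
and write $\E_{n,R}(u)$ for the part of $\E_n(u)$ coming from $\{\d(x,y)<R\}$. The space $W_k:=\{u\in L^p:\E_k(u)<\infty\}$ is a Banach space with norm $(\|u\|_p^p+\E_k(u))^{1/p}$. We set $W:=\bigcup_kW_k$. The two conditions in our characterization are
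\begin{gather}
\limsup_{n\to\infty}\,\sup_{x\in X}\tau_{n,R}(x)<\infty\quad\text{for some }R\ge1,\label{U}\tag{U}\\
\tau_{n,R}\text{ converges weakly-$*$ in }L^\infty\text{ to a function }L.\label{T}\tag{T}
\end{gather}
By item 1), \eqref{T} does not depend on the radius chosen in \eqref{U}. The moment condition involves only the profiles:
\begin{equation}\label{P}\tag{P}
\int_0^1r^p\varphi_k(r)\,\d r<\infty\ \text{ for some }k,\qquad\limsup_{n\to\infty}\int_1^\infty r^p\varphi_n(r)\,\d r=\infty .
\end{equation}
It can be dispensed with on spaces of bounded geometry, by which we mean that, for some $k$ and all $R$,
\begin{equation}\label{BG}\tag{BG}
\sup_x\frac{\mm(B_2(x))}{\mm(B_1(x))}<\infty,\qquad\sup_x\int_{B_R(x)}\d(x,y)^p\rho_k(x,y)\,\d\mm(y)<\infty .
\end{equation}

\begin{theorem}[Characterization of the Maz'ya--Shaposhnikova formula]\label{th:main}
Let Assumption \ref{ass} hold.
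\begin{itemize}
\item[i)] If \eqref{U} and \eqref{T} hold, then
\begin{equation}\label{GMS}
\lim_{n\to\infty}\E_n(u)=2\int_XL|u|^p\,\d\mm
\end{equation}
for every $u\in W$.
\item[ii)] Suppose that $W\ne\{0\}$ and that either \eqref{P} or \eqref{BG} holds. Then $\limsup_n\E_n(u)<\infty$ for every $u\in W$ if and only if \eqref{U} holds. Moreover, $\E_n(u)$ has a finite limit for every $u\in W$ if and only if \eqref{U} and \eqref{T} hold.
\end{itemize}
\end{theorem}

When $\rho_n=\varphi_n(\d)$, conditions \eqref{U} and \eqref{T} depend only on the volumes of balls. The next theorem shows that a criterion of this kind, valid on all spaces, exists only under \eqref{P}.

\begin{theorem}[Optimality]\label{th:sharp}
Let $(\varphi_n)$ be profiles as in Assumption \ref{ass} which violate \eqref{P}, and take $\rho_n=\varphi_n(\d)$. There are spaces $\ms$ and $(X',\d',\mm')$, both with $W\neq\{0\}$, and a measure-preserving Borel bijection $\iota:X\to X'$, such that:
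\begin{itemize}
\item[a)] $\mm(B_r(x))=\mm'(B_r(\iota x))$ for all $x\in X$ and $r>0$;
\item[b)] on $X$, \eqref{U} fails, but \eqref{GMS} holds for every $u\in W$, with $L=0$;
\item[c)] on $X'$, some $u\in W$ has $\limsup_n\E_n(u)=\infty$.
\end{itemize}
\end{theorem}

We prepare the proofs with three lemmas. By item 1), for all $k$ and $R$ there are numbers $\epsilon_n\to0$ such that
\begin{equation}\label{near}
\E_{n,R}(u)\le\epsilon_n\E_k(u)\qquad\text{for }u\in W_k\text{ and large }n .
\end{equation}
Let $W_k^0$ consist of the bounded functions in $W_k$ which vanish outside a set of finite measure. Part b) below is the decoupling identity used in \cite{Pin}.

\begin{lemma}\label{l:soft}
For every $k$:
\begin{itemize}
\item[a)] $W_k^0$ is dense in $W_k$;
\item[b)] $\E_n(u)=2\int|u|^p\tau_{n,R}\,\d\mm+o(1)$ for all $u\in W_k^0$ and $R>0$;
\item[c)] $\limsup_n\E_n(u)<\infty$ for all $u\in W_k$ if and only if there are $C_0,n_0$ with
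\begin{equation}\label{dom}
\E_n(u)\le C_0\big(\|u\|_p^p+\E_k(u)\big)\qquad\text{for }u\in W_k,\ n\ge n_0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $\psi_j(t)=\operatorname{sgn}(t)\min\{(|t|-1/j)_+,j\}$. Both $\psi_j$ and ${\rm id}-\psi_j$ are $1$-Lipschitz and vanish at $0$. So $\psi_j(u)\in W_k^0$, and $\psi_j(u)\to u$ in $W_k$ by dominated convergence.

b) Let $S=\{u\ne0\}$. The function $|u(x)-u(y)|^p-|u(x)|^p-|u(y)|^p$ is bounded and vanishes outside $S\times S$. Its integral against $\rho_n$ over $\{\d\ge R\}$ is therefore $O(\varphi_n(R)\mm(S)^2)=o(1)$. Now use \eqref{near}.

c) The sets $\{u\in W_k:\E_n(u)\le j\text{ for all }n\ge j\}$, $j\in\N$, are convex and symmetric, and they are closed by Fatou's lemma. If they cover $W_k$, then by Baire's theorem one of them is a neighbourhood of $0$. This gives \eqref{dom}. The converse is clear.
\end{proof}

The next lemma provides cut-off functions on an arbitrary space. The point is that the right-hand side contains the norm of $\chi$ itself, although $\mm$ is not doubling.

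\begin{lemma}\label{l:cut}
Let $\rho_k=\varphi_k(\d)$ with $\int_0^1r^p\varphi_k\,\d r<\infty$, and let $R>0$. There is $C=C(p,R,\varphi_k)$ such that for every $x\in X$ there is a Lipschitz function $\chi$ with
\[
\one_{B_R(x)}\le\chi\le\one_{B_{2R}(x)},\qquad\E_{k,R}(\chi)\le C\,\mm(B_{3R}(x))\,\|\chi\|_p^p .
\]
\end{lemma}

\begin{proof}
After rescaling $\d$ we may take $R=1$. Below, $c$ depends only on $p$. Let $\nu$ be the image of $\mm|_{B_3(x)}$ under $\d(x,\cdot)$, and let $M=\mm(B_3(x))$. Put
\[
\delta:=\sup\{t>0:\nu([0,1+t])\ge M(2t)^{p+1}\}\in(0,\tfrac12],\qquad\mu:=M(2\delta)^{p+1}.
\]
Then $\nu([0,1+\delta])\ge\mu$, while $\nu([0,1+t])\le M(2t)^{p+1}$ for $t>\delta$. In particular $\nu([0,1+3\delta])\le c\mu$.

Apply the weak-type maximal inequality on $\R$ to $\nu|_{[0,1+3\delta]}$. It gives a Borel set $H\subset[1+\delta,1+2\delta]$ with $|H|\ge\delta/2$ such that
\[
\nu([z-t,z+t])\le c\mu t/\delta\qquad\text{for }z\in H,\ 0<t\le\delta .
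\]
For $t>\delta$ we have instead $\nu([z-t,z])\le c\mu$ and $\nu([z,z+t])\le\nu([0,1+3t])\le cMt^{p+1}$. In both cases
\begin{equation}\label{prod}
\min\{1,t/\delta\}^{p-1}\,\nu([z-t,z])\,\nu([z,z+t])\le c\mu Mt^{p+1}\qquad(z\in H).
\end{equation}

Define $\eta(a):=|H\cap(a,\infty)|/|H|$ and $\chi:=\eta(\d(x,\cdot))$. Then $\one_{B_1(x)}\le\chi\le\one_{B_2(x)}$ and $\|\chi\|_p^p\ge\mu$. For $a<b$,
\[
|\eta(a)-\eta(b)|^p\le2^{p-1}\min\{1,(b-a)/\delta\}^{p-1}\,\frac{|H\cap[a,b]|}{|H|}.
\]
Only pairs of points of $B_3(x)$ contribute to $\E_{k,1}(\chi)$. Since $\d(x,\cdot)$ is $1$-Lipschitz and $\varphi_k$ is non-increasing, Fubini's theorem gives
\[
\E_{k,1}(\chi)\le2^p\sup_{z\in H}\iint_{\substack{a\le z\le b\\0<b-a\le1}}\min\{1,(b-a)/\delta\}^{p-1}\varphi_k(b-a)\,\d\nu(a)\d\nu(b).
\]
Split the integral according to $2^{-j-1}<b-a\le2^{-j}$ and use \eqref{prod}. We obtain
\[
\E_{k,1}(\chi)\le c\mu M\sum_{j\ge0}2^{-j(p+1)}\varphi_k(2^{-j-1})\le cM\|\chi\|_p^p\int_0^1r^p\varphi_k\,\d r.\qedhere
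\]
\end{proof}

\begin{lemma}\label{l:test}
Let $\rho_n=\varphi_n(\d)$. Suppose that $W\ne\{0\}$ and $\limsup_n\E_n(u)<\infty$ for all $u\in W$. Then for every sufficiently large $k$ there are $R\ge1$, $C_1$ and $n_0$ with the following properties.
\begin{itemize}
\item[a)] If $u$ is bounded, has bounded support and $\E_{k,\epsilon}(u)<\infty$ for some $\epsilon>0$, then $u\in W_k$.
\item[b)] $\E_n(u)\le C_1(\|u\|_p^p+\E_{k,R}(u))$ for $u\in W_k$ and $n\ge n_0$.
\item[c)] Let $D\ge1$. If a bounded $u\ne0$ vanishes outside $B_D(x)$ and $\E_{k,R}(u)\le M\|u\|_p^p$, then $\tau_{n,D}(x)\le C_1\theta^{-D-1}(1+M)$ for $n\ge n_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $0\ne u_0\in W$, and let $k$ be so large that $u_0\in W_n$ for all $n\ge k$.

a) Choose $t>0$ with $\mm(\{|u_0|>2t\})>0$. The set $S=\{|u_0|>t\}$ has finite measure. For almost every $x_0\in\{|u_0|>2t\}$ we have $\int_{S^c}\rho_n(x_0,y)\,\d\mm(y)<\infty$ for all $n\ge k$. For such a point, $\varphi_n(1\vee\d(x_0,\cdot))$ is integrable on $X$ for all $n\ge k$. Given $a\in\N$, iterating item 3) yields $k'\ge k$ with
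\[
\theta^a\varphi_k(\d(x,y))\le\varphi_{k'}(\d(x,y)+a)\le\varphi_{k'}(1\vee\d(x_0,y))
\]
whenever $x\in B_a(x_0)$ and $\d(x,y)\ge1$. Hence $\tau_{k,1}$, and so every $\tau_{k,\epsilon}$, is bounded on bounded sets. This proves a).

b) Take $C_0,n_0$ as in \eqref{dom}. By item 2) there are $n_1\ge n_0$ and $R\ge1$ with $\varphi_{n_1}\ge2C_0\varphi_k$ on $[R,\infty)$. For $u\in W_k$ it follows that
\[
2C_0\big(\E_k(u)-\E_{k,R}(u)\big)\le\E_{n_1}(u)\le C_0\big(\|u\|_p^p+\E_k(u)\big).
\]
Thus $\E_k(u)\le\|u\|_p^p+2\E_{k,R}(u)$, and \eqref{dom} gives b) with $C_1=2C_0$.

c) Choose $n'\ge n$ with $\varphi_{n'}(r+D)\ge\theta^{D+1}\varphi_n(r)$ for $r\ge1$. The pairs in $B_D(x)\times B_D^c(x)$ give $\E_{n'}(u)\ge\theta^{D+1}\|u\|_p^p\,\tau_{n,D}(x)$. Now apply a) and b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
{\bf Step 1: sufficiency.} We have $\E_n(u)\le\E_{n,R}(u)+2^p\|u\|_p^p\sup\tau_{n,R}$. So \eqref{U} and \eqref{near} imply \eqref{dom} for every $k$. The seminorms $\E_n^{1/p}$, $n\ge n_0$, are then equicontinuous on $W_k$. If \eqref{T} holds too, Lemma \ref{l:soft} gives \eqref{GMS} on $W_k^0$, and hence on $W_k$. This proves i) and the two ``if'' statements in ii).

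In Steps 2--5 we assume that $\limsup_n\E_n(u)<\infty$ on $W\neq\{0\}$, and we prove \eqref{U}. For this we may take $\rho_n=\varphi_n(\d)$. By item 1), the condition on $k$ in \eqref{P} or \eqref{BG} holds for all large $k$. Fix such a $k$, together with $R,C_1,n_0$ as in Lemma \ref{l:test}.

Under \eqref{BG}, the function $u=1\wedge(2-\d(x,\cdot))_+$ satisfies $\E_{k,R}(u)\le C\mm(B_2(x))\le M\|u\|_p^p$ with $M$ independent of $x$. So \eqref{U} follows from Lemma \ref{l:test} c). We now assume \eqref{P}.

\smallskip
{\bf Step 2: relative growth of balls.} Put $w(x):=\mm(B_{3R}(x))$. Lemmas \ref{l:cut} and \ref{l:test} give
\begin{equation}\label{tailw}
\tau_{n,2R}(x)\le C(1+w(x))\qquad\text{for }x\in X,\ n\ge n_0 .
\end{equation}
Let $\Phi:=\sup_{n\ge n_0}\varphi_n$ and $\Gamma:=1+C/\Phi$. Since $\varphi_n(r)\,\mm(B_r(x)\setminus B_{2R}(x))\le\tau_{n,2R}(x)$, we get
\begin{equation}\label{growth}
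\mm(B_r(x))\le\Gamma(r)(1+w(x))\qquad\text{for }x\in X,\ r>0 .
\end{equation}
By \eqref{P}, $\int_1^\infty r^p\Phi\,\d r=\infty$. Hence there are arbitrarily large $r$ with $\Gamma(r)\le r^{p+2}$. Take such an $r$, to be fixed in Step 5, and set
\[
\lambda:=6R,\qquad\kappa:=2\Gamma(6\lambda),\qquad g:=r^{p+2},\qquad\ell:=\lfloor r/(5\lambda)\rfloor-3 .
\]
In view of \eqref{tailw}, it suffices to bound $\tau_{n,r}(x)$ at the points $x$ where
\begin{equation}\label{heavy}
w(x)\ge8g^3\ell^p .
\end{equation}

\smallskip
{\bf Step 3: discretization.} Fix such a point $x$, and let $V\ni x$ be a maximal $\lambda$-separated subset of $X$. The balls $B_\lambda(v)$, $v\in V$, cover $X$. The balls $B_{\lambda/2}(v)$ are disjoint and have measure $w(v)$. Write $v\sim v'$ if $\d(v,v')<5\lambda$, allowing $v=v'$, and let $|v|\in[0,\infty]$ be the graph distance from $x$.

Suppose first that no vertex has $|v|=\ell$. Then $Z:=\bigcup_{|v|<\ell}B_\lambda(v)$ is contained in $B_r(x)$ and has distance at least $3\lambda$ from its complement. So $\E_{k,R}(\one_Z)=0$, and Lemma \ref{l:test} c) gives the required bound $\tau_{n,r}(x)\le C_1\theta^{-r-1}$.

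It remains to show that, if $r$ is large enough independently of $x$, a vertex with $|v|=\ell$ cannot exist. Suppose that there is one. If $|v|\le\ell+2$, then $B_{\lambda/2}(x)\subset B_r(v)$. So \eqref{growth} and \eqref{heavy} give
\[
w(v)\ge\frac{w(x)}{2g}\ge1,\qquad\mm(B_{6\lambda}(v))\le\kappa w(v),\qquad\mm(B_r(x))\le2gw(x).
\]
Consequently, every $v$ with $|v|\le\ell+1$ satisfies
\begin{equation}\label{deg}
\kappa^{-1}w(v)\le w(v')\le\kappa w(v)\ \text{ for }v'\sim v,\qquad\#\{v':v'\sim v\}\le\kappa^2 .
\end{equation}

For integers $0\le a<b\le\ell$, call $f:V\to[0,1]$ \emph{$(a,b)$-admissible} if $f=1$ on $\{|v|\le a\}$ and $f=0$ on $\{|v|\ge b\}$. Let $\cp(a,b)$ be the infimum over such $f$ of
\[
\D(f):=\sum_v\sum_{v'\sim v}|f(v)-f(v')|^p\,w(v)^2 .
\]
Only vertices with $|v|\le\ell$ contribute, so $\D(f)\le\kappa^2\mm(B_r(x))^2$. On a shortest path from $x$ to $\{|v|=\ell\}$, some increment of $f$ is at least $1/\ell$. Together with \eqref{heavy}, this shows that
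\begin{equation}\label{capb}
\mm(B_r(x))\le\frac{w(x)^2}{4g^2\ell^p}\le\cp(a,b)\le4\kappa^2g^2w(x)^2 .
\end{equation}

\smallskip
{\bf Step 4: decay of the capacity.} For $n\ge n_0$ and $J\in\N$ put $K_j:=\varphi_n(6\lambda j)$ and $A:=\sum_{j=1}^Jj^pK_j$. We claim that
\begin{equation}\label{decay}
\cp(a-J,b+J)\le\frac{C_2}{A}\,\cp(a,b)\qquad\text{if }J\le a<b\le\ell-J .
\end{equation}
Here $C_2$, like all constants in this step, is independent of $n,J,r,x,a,b$.

Let $f$ be $(a,b)$-admissible. Let $\chi_v$ be the function of Lemma \ref{l:cut} with centre $v$ and radius $\lambda$, and define
\[
u:=\sum_vf(v)\chi_v\Big/\sum_v\chi_v ,
\]
with $u=0$ where the numerator vanishes. The denominator is at least $1$, and on $B_{2\lambda}(v)$ only the terms with $v'\sim v$ are present. Hence $u=1$ on $B_{2\lambda}(v)$ if $|v|<a$, and $u=0$ there if $|v|>b$. For $|v|\le b$ and $y,z\in B_{2\lambda}(v)$,
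\[
|u(y)-u(z)|\le2\max_{v'\sim v}|f(v')-f(v)|\sum_{v'\sim v}|\chi_{v'}(y)-\chi_{v'}(z)| .
\]
Any two points at distance less than $R$ lie in a common ball $B_{2\lambda}(v)$. Moreover, $\E_{k,R}(\chi_{v'})\le C\mm(B_{3\lambda}(v'))^2\le Cw(v)^2$ in the sum above. By \eqref{deg} we get $\E_{k,R}(u)\le C\D(f)$. Also $\|u\|_p^p\le\mm(B_r(x))\le\D(f)$ by \eqref{capb}. So Lemma \ref{l:test} gives $\E_n(u)\le C\D(f)$.

Let $\bar u(v)$ be the mean of $u$ on $B_{\lambda/2}(v)$, and define $\zeta\ge0$ by
\[
\zeta(v)^p:=\sum_{v'\in V:\ w(v')\ge w(v)}|\bar u(v)-\bar u(v')|^p\,\varphi_n(\d(v,v')+\lambda).
\]
By Jensen's inequality and the disjointness of the balls,
\begin{equation}\label{zeta}
\sum_v\zeta(v)^pw(v)^2\le\E_n(u)\le C\D(f).
\end{equation}

Consider a path $v_0,\dots,v_q$ of distinct vertices with $|v_0|\le a-J$ and $|v_q|\ge b+J$. Then $\bar u=1$ at its first $J$ vertices and $\bar u=0$ at its last $J$ vertices. Therefore
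\[
\sum_{i=0}^{q-j}\big(\bar u(v_i)-\bar u(v_{i+j})\big)=j\qquad\text{for }1\le j\le J .
\]
Multiplying by $j^{p-1}K_j$ and summing, we find
\[
A\le\sum_{j=1}^J\sum_{i=0}^{q-j}j^{p-1}K_j\,|\bar u(v_i)-\bar u(v_{i+j})| .
\]
Assign each pair $(v_i,v_{i+j})$ to an endpoint at which $w$ is smallest. A vertex receives at most two pairs for each $j$, and $K_j\le\varphi_n(\d(v_i,v_{i+j})+\lambda)$. By H\"older's inequality (or directly, if $p=1$), the pairs assigned to $v_i$ contribute at most $(2A)^{1-1/p}\zeta(v_i)$. Hence
\begin{equation}\label{path}
\sum_{i=0}^q\zeta(v_i)\ge\tfrac12A^{1/p}.
\end{equation}

Give each edge $vv'$ the length $\zeta(v)+\zeta(v')$, and let $\Delta(v)\in[0,\infty]$ be the resulting distance from $v$ to $\{|\cdot|\le a-J\}$. By \eqref{path}, the function $f':=(1-2A^{-1/p}\Delta)_+$ is $(a-J,b+J)$-admissible. On edges it satisfies $|f'(v)-f'(v')|\le2A^{-1/p}(\zeta(v)+\zeta(v'))$. So \eqref{deg} and \eqref{zeta} give $\D(f')\le C_2A^{-1}\D(f)$, which proves \eqref{decay}.

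\smallskip
{\bf Step 5: proof of \eqref{U}.} We have $\int_{6\lambda}^\infty t^p\varphi_n\,\d t\le C\sum_{j\ge1}j^p\varphi_n(6\lambda j)$ and $\int_1^{6\lambda}t^p\varphi_n\,\d t\to0$. By \eqref{P} we can therefore fix $n\ge n_0$ and $J$, independently of $r$ and $x$, with $A\ge2C_2$. Let $i:=\lfloor(\ell-1)/(2J)\rfloor$. Iterating \eqref{decay} gives $\cp(0,2iJ+1)\le2^{-i}\cp(iJ,iJ+1)$. Then \eqref{capb} yields
\[
2^i\le16\kappa^2g^4\ell^p .
\]
The left side grows exponentially in $r$, and the right side polynomially. For $r$ large this is the desired contradiction, and \eqref{U} follows.

\smallskip
{\bf Step 6: proof of \eqref{T}.} Return to the given $\rho_n$, and suppose that $\E_n$ has a finite limit on $W$. Let $R$ now be a radius as in \eqref{U}. By Lemma \ref{l:soft} b), $\int|u|^p\tau_{n,R}\,\d\mm$ converges for every $u\in W_k^0$.

For all $x$ and $\epsilon>0$, the space $W_k^0$ contains a function between $\one_{B_\epsilon(x)}$ and $\one_{B_{2\epsilon}(x)}$. This follows from Lemma \ref{l:test} a), using Lemma \ref{l:cut} under \eqref{P} and any Lipschitz cut-off under \eqref{BG}. The $p$-th powers of finite maxima of such functions approximate in $L^1$ the indicator of any compact set. So the functions $|u|^p$, $u\in W_k^0$, span a dense subspace of $L^1$. Together with \eqref{U}, this gives \eqref{T}.
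\end{proof}

We turn to optimality. The second space below is built from compact pieces of a dyadic space of the kind appearing in Bate's classification of $1$-uniform spaces \cite{Bate}.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
For $j\ge1$, let $Y_j$ be the circle of length $2^{j+1}$, with its intrinsic distance and $j/2$ times the length measure. Let $Y_j'=\{0,1\}^{\N}$, with the distance $\sum_{i\ge1}2^{j-i}|a_i-b_i|$ and $j2^j$ times the fair coin-tossing measure. In both spaces every ball of radius $r$ has measure $j\min\{r,2^j\}$.

Since $\varphi_n(1)\to0$, item 2) forces each $\varphi_k$ to vanish at infinity, and then $\Phi:=\sup_n\varphi_n$ vanishes at infinity too. Choose $D_j\ge2^j$ with $\sum_jj2^j\Phi(D_j)<\infty$. Let $X=\bigsqcup Y_j$ and $X'=\bigsqcup Y_j'$, where points in components $i\ne j$ have distance $D_i+D_j$. Any measure-preserving Borel bijections $Y_j\to Y_j'$ give a). In either space, the pairs lying in different components contribute to $\E_n(u)$ at most
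\[
2^p\|u\|_p^p\sum_jj2^j\varphi_n(D_j),
\]
which is finite and tends to $0$. In particular, $W$ contains the indicator of each component. For $x$ in the $j$-th component and $2^j>R$,
\begin{equation}\label{big}
\tau_{n,R}(x)\ge j\int_R^{2^j}\varphi_n\,\d t ,
\end{equation}
so \eqref{U} fails.

To prove b), let $u\in W_k$ on $X$ and put $\omega_j(t):=\|u(\cdot+t)-u\|_{L^p(Y_j)}$. This function is continuous and subadditive, and the energy inside $Y_j$ equals $j\int_0^{2^j}\omega_j^p\varphi_n\,\d t$.

If $\int_0^1t^p\varphi_k\,\d t=\infty$, then $\liminf_{t\downarrow0}\omega_j(t)/t=0$. By subadditivity $\omega_j\equiv0$, and we are done. Otherwise $\limsup_n\int_1^\infty t^p\varphi_n\,\d t<\infty$, because \eqref{P} fails. Subadditivity gives $\omega_j(t)\le\frac2t\int_0^t\omega_j\le4\int_0^1\omega_j$ on $[\frac12,1]$, and then $\omega_j(t)\le8t\int_0^1\omega_j$ for $t\ge1$. The numbers $e_j:=j\int_0^1\omega_j^p\,\d t$ satisfy $\sum_je_j\le\E_k(u)/\varphi_k(1)$. By dominated convergence,
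\[
\sum_jj\int_1^{2^j}\omega_j^p\varphi_n\,\d t\le8^p\sum_je_j\int_1^{2^j}t^p\varphi_n\,\d t\longrightarrow0 .
\]
With \eqref{near}, this gives $\E_n(u)\to0$.

Suppose that c) is false. Then Lemma \ref{l:test} applies on $X'$ with some $k$ and $R$. Choose $q\in\N$ with $2^q\ge R$. For $j>q$ and $x\in Y_j'$, let $Z$ consist of the points of $Y'_j$ which agree with $x$ in the first $j-q$ coordinates. Then $Z\subset B_{2^{q+1}}(x)$, and $Z$ has distance at least $2^q$ from its complement. So $\E_{k,R}(\one_Z)=0$, and $\tau_{n_0,2^{q+1}}(x)$ is bounded independently of $j$. This contradicts \eqref{big}.
\end{proof}

\begin{remark}
Without \eqref{P} or \eqref{BG}, we have only the following functional criterion, which is immediate from Lemma \ref{l:soft}. The energies have a finite limit on $W$ if and only if, for every $k$, \eqref{dom} holds and $\int|u|^p\tau_{n,1}\,\d\mm$ converges for all $u\in W_k^0$.
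\end{remark}

\begin{remark}\label{rem:3}
Item 3) cannot be omitted from Theorem \ref{th:main} ii). Choose successively $\epsilon_j\downarrow0$, $a_j\downarrow0$ and $r_j\uparrow\infty$ so that $\varphi_j(r)=\epsilon_je^{-a_jr^2}$ satisfy \eqref{P} and $M_j\sup_n\varphi_n(r_j+1)\le1$, where $M_j:=j/\varphi_j(r_j)$. Items 1) and 2) hold. Join, as above, the spaces $\{-1,0,r_j\}\subset\R$ with masses $M_j,1,M_j$. Then $\sup\tau_{j,R}\ge j$ once $r_j\ge R$, so \eqref{U} fails. However, uniformly in $n$, the energy inside the $j$-th component is at most
\[
CM_j\big(|u(-1)-u(0)|^p+|u(-1)|^p+|u(r_j)|^p\big).
\]
This is summable in $j$ for $u\in W$, so $\E_n(u)\to0$ by dominated convergence.
\end{remark}

For Lipschitz functions, Assumption \ref{ass} can be dropped altogether. The two conditions below are the metric counterparts of the moment and mass-escape conditions of \cite{DDGP}.

\begin{proposition}\label{prop:lip}
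Let $\rho_n\ge0$ be arbitrary symmetric Borel kernels, and let $L\ge0$ be integrable on bounded sets. Then \eqref{GMS} holds for all Lipschitz $u$ with bounded support if and only if, for every ball $B$ and every Lipschitz $f$,
\begin{itemize}
\item[a)] $\iint_{B\times B}|f(x)-f(y)|^p\rho_n\,\d\mm\,\d\mm\to0$;
\item[b)] $\iint_{B\times B^c}|f(x)|^p\rho_n\,\d\mm\,\d\mm\to\int L|f|^p\,\d\mm$, provided $f=0$ outside $B$.
\end{itemize}
\end{proposition}

\begin{proof}
If $f=0$ outside $B$, then $\E_n(f)$ is the integral in a) plus twice the integral in b). So it suffices to deduce a) from \eqref{GMS}.

Fix a Lipschitz $\chi$ with bounded support and $\chi=1$ on $B$. For $\epsilon>0$ put $u_1=\epsilon\chi\sin(f/\epsilon)$ and $u_2=\epsilon\chi\cos(f/\epsilon)$. If $x,y\in B$ and $|f(x)-f(y)|\le\epsilon$, then $|f(x)-f(y)|\le2\sum_i|u_i(x)-u_i(y)|$. By \eqref{GMS}, these pairs contribute at most $C\epsilon^p$ in the limit.

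The remaining pairs are covered by finitely many products $S\times S'$, where $S,S'\subset B$ are at positive distance. Take Lipschitz $v,v'\ge0$ with disjoint bounded supports, equal to $1$ on $S$ and $S'$ respectively. Since $v+v'=|v-v'|$,
\[
2^p\iint_{S\times S'}\rho_n\,\d\mm\,\d\mm\le\E_n(v-v')-\E_n(v+v')\longrightarrow0 .
\]
As $f$ is bounded on $B$, letting $\epsilon\to0$ gives a).
\end{proof}

\subsection{Applications and Examples}\label{s:app}

We now express \eqref{U} and \eqref{T} in terms of volumes for the two families considered in \cite{HP}. As in \cite{GYZ}, we use a Tauberian theorem. For a measure $\mu$ on $[0,\infty)$, put $F(t)=\mu([0,t))$ and
\[
T(\sigma):=\sigma\int e^{-\sigma t}\,\d\mu(t)=\sigma^2\int_0^\infty e^{-\sigma t}F(t)\,\d t .
\]
\begin{itemize}
\item[(K1)] For $a\in[0,\infty)$, we have $T(\sigma)\to a$ as $\sigma\downarrow0$ if and only if $F(t)/t\to a$ as $t\to\infty$. This is Karamata's theorem \cite[XIII.5]{Feller}.
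\item[(K2)] If $F(t)\le C(1+t)$, then $T(\sigma)\le C(1+\sigma)$. Conversely, if $T(\sigma_1/n)\le C$ for $n\ge n_0$, then $F(t)\le C'(1+t)$ with $C'=C'(C,\sigma_1,n_0)$. Indeed, $F(t)\le e^{\sigma t}T(\sigma)/\sigma$, and we may take $n=n_0+\lceil t\rceil$.
\end{itemize}

Fix $N>0$ and $x_0\in X$. Let $W^{s,p}$ be the set of $u\in L^p$ with
\[
[u]_{s,p}^p:=\iint\frac{|u(x)-u(y)|^p}{\d(x,y)^{N+sp}}\,\d\mm(x)\d\mm(y)<\infty ,
\]
and let $\mathcal W:=\bigcup_{0<s<1}W^{s,p}$. Consider the conditions
\begin{gather}
\sup_{x\in X}\,\sup_{r>R}\,\frac1{1+\log r}\int_{B_r(x)\setminus B_R(x)}\frac{\d\mm(y)}{\d(x,y)^N}<\infty\quad\text{for some }R\ge1,\label{V1}\\
\mathsf A:=\lim_{r\to\infty}\frac1{\log r}\int_1^r\frac{\mm(B_t(x_0))}{t^N}\,\frac{\d t}t\quad\text{exists and is finite}.\label{V2}
\end{gather}
Condition \eqref{V2} is the one found in \cite{GYZ}, and the growth bound assumed there implies \eqref{V1}. If the asymptotic volume ratio ${\rm AVR}:=\lim_{r\to\infty}\mm(B_r(x_0))/r^N$ exists and is finite, then $\mathsf A={\rm AVR}$.

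\begin{theorem}\label{th:frac}
Let $\ms$ be any metric measure space with $\mathcal W\ne\{0\}$, and let $p>N-1$. Then $\limsup_{s\downarrow0}s[u]_{s,p}^p<\infty$ for all $u\in\mathcal W$ if and only if \eqref{V1} holds. A finite limit exists for all $u\in\mathcal W$ if and only if \eqref{V1} and \eqref{V2} hold, and then
\begin{equation}\label{fracMS}
\lim_{s\downarrow0}s[u]_{s,p}^p=\frac{2N}p\,\mathsf A\,\|u\|_p^p .
\end{equation}
For $p\le N-1$ the two conditions still imply \eqref{fracMS}, but the existence of the limit is not determined by the volumes of balls.
\end{theorem}

\begin{proof}
Along any sequence $s_n\downarrow0$, the profiles $sr^{-N-sp}$ satisfy Assumption \ref{ass}. They satisfy \eqref{P} exactly when $p>N-1$. Write $\tau_{s,R}$ for their tails, and fix $s_1$ with $W^{s_1,p}\ne\{0\}$.

Let $\mu$ be the image of $\d(x,\cdot)^{-N}\mm|_{B_R^c(x)}$ under $\log\d(x,\cdot)$. Then $\tau_{s,R}(x)=T(sp)/p$. By (K2), condition \eqref{V1} implies \eqref{U} along every sequence, and \eqref{U} along $s_n=s_1/n$ implies \eqref{V1}.

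Assume \eqref{V1}. Bounded sets contribute $o(1)$ to the tails, and $\d(x,y)/\d(x_0,y)\to1$ as $\d(x_0,y)\to\infty$. Hence $\tau_{s,R}(x)-\tau_{s,R}(x_0)\to0$ for every $x$, boundedly. So \eqref{T} holds along all sequences if and only if $\tau_{s,1}(x_0)$ converges, and $L$ is then its limit. By Fubini's theorem,
\[
\tau_{s,1}(x_0)=s(N+sp)\int_0^\infty e^{-spt}\,\frac{\mm(B_{e^t}(x_0))}{e^{Nt}}\,\d t-s\,\mm(B_1(x_0)).
\]
By (K1) this converges if and only if \eqref{V2} holds, and then $L=N\mathsf A/p$. All the assertions now follow from Theorems \ref{th:main} and \ref{th:sharp}.
\end{proof}

\begin{remark}
For $p\le N-1$, the limit in Theorem \ref{th:sharp} b) can be made non-zero. Add to both spaces the component $(\R,|t-t'|^{1/N},\mathcal L^1)$, placing $t$ at distance $|t|^{1/N}+D_j$ from the $j$-th component. Delete from the kernel the pairs lying in a common $Y_j$. What remains has uniformly bounded tails converging pointwise to $2N/p$. Step 1 applies to it, since that step uses only the upper bound on $\rho_n$. The deleted part, and the space $X'$, are treated as before.
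\end{remark}

For exponential mollifiers \eqref{P} fails, so we use \eqref{BG}. The natural choice of $h$ below is the volume entropy.

\begin{theorem}\label{th:ent}
Suppose that $\sup_x\mm(B_2(x))/\mm(B_1(x))<\infty$ and that $\sup_x\mm(B_R(x))<\infty$ for all $R$. For $h>0$ set
\[
\mathcal G_s(u):=s\iint\frac{|u(x)-u(y)|^p}{e^{(h+s)\d(x,y)}}\,\d\mm(x)\d\mm(y),\qquad F_x(r):=\int_{B_r(x)}e^{-h\d(x,y)}\,\d\mm(y).
\]
Consider the class of $u\in L^p$ with $\mathcal G_s(u)<\infty$ for some $s>0$, and assume it is not $\{0\}$. Then $\mathcal G_s$ has a finite limit on this class as $s\downarrow0$ if and only if
\[
\sup_{x\in X}\,\sup_{r\ge1}\frac{F_x(r)}r<\infty\qquad\text{and}\qquad L(x):=\lim_{r\to\infty}\frac{F_x(r)}r\ \text{ exists for all }x .
\]
In this case the limit is $2\int L|u|^p\,\d\mm$.
\end{theorem}

\begin{proof}
Assumption \ref{ass} and \eqref{BG} hold along every sequence $s_n\downarrow0$. For each $R$, the tails differ from $T_x(s):=s\int_Xe^{-(h+s)\d(x,y)}\,\d\mm(y)$ by $O(s)$, uniformly in $x$. By (K2), the first condition corresponds to \eqref{U}, as in the previous proof. Under it, the functions $x\mapsto T_x(s)$, $s\le1$, are uniformly bounded. They are also equicontinuous, because $T_x(s)\le e^{(h+s)\d(x,x')}T_{x'}(s)$. As $\mm$ has full support, their weak-$*$ convergence is equivalent to pointwise convergence. We conclude by (K1) and Theorem \ref{th:main}.
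\end{proof}

\begin{example}\label{ex}
\
\begin{itemize}
\item[1)] {\bf Weighted half-line.} Let $X=[0,\infty)$ and $\mm=t^{N-1}\d t$, with $1<N<p+1$. Then ${\rm AVR}=1/N$ and $\mathcal W$ contains the Lipschitz functions with compact support, but \eqref{V1} fails. So some $u\in\mathcal W$ has $\limsup_{s\downarrow0}s[u]^p_{s,p}=\infty$. A finite asymptotic volume ratio, which is the hypothesis of \cite[Theorem 2.7]{HP}, is therefore not sufficient.
\item[2)] {\bf Hyperbolic space.} On $\mathbb H^N$ with $h=N-1$, Theorem \ref{th:ent} gives $L\equiv2^{1-N}N\omega_N$. For $N=2$ the limit is $2\pi\|u\|_p^p$. Thus the value $2h\|u\|_p^p$ in \cite[Theorem 2.10]{HP} has to be replaced by $2\int L|u|^p\,\d\mm$.
\end{itemize}
\end{example}

\subsection{Rigidity results}\label{s:rig}

Let $1<N<\infty$. An ${\rm RCD}(0,N)$ space is proper and geodesic, and $\mm(B_r(x))/r^N$ is non-increasing in $r$ by the Bishop--Gromov inequality. We call the space \emph{non-collapsed} if $\mm=c\mathcal H^N$ for some $c>0$. In that case $N$ is an integer and $\mm(B_1(x))\le c\,\omega_N$ for all $x$. Conversely, Brena, Gigli, Honda and Zhu \cite[Theorem 1.8]{BGHZ} proved that an ${\rm RCD}(0,N)$ space with ${\rm AVR}>0$ and $\sup_x\mm(B_1(x))<\infty$ is non-collapsed. The formula is known to hold on non-collapsed spaces \cite{HPXZ}. We show that it characterizes them.

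\begin{theorem}\label{th:rig}
Let $\ms$ be a non-compact ${\rm RCD}(0,N)$ space, and let $p>N-1$. The following are equivalent:
\begin{itemize}
\item[a)] $\limsup_{s\downarrow0}s[u]_{s,p}^p<\infty$ for every $u\in\mathcal W$;
\item[b)] $\lim_{s\downarrow0}s[u]_{s,p}^p=\frac{2N}p{\rm AVR}\,\|u\|_p^p$ for every $u\in\mathcal W$;
\item[c)] $\sup_x\mm(B_1(x))<\infty$.
\end{itemize}
If ${\rm AVR}>0$, they hold if and only if $N$ is an integer and $\mm=c\mathcal H^N$ for some $c>0$.
\end{theorem}

\begin{proof}
By the Bishop--Gromov inequality, $\mm(B_r(x))\le\mm(B_1(x))r^N$ for $r\ge1$. So c) implies \eqref{V1}, and b) follows from Theorem \ref{th:frac}. Clearly b) implies a).

Assume a). By the same inequality, the tails are bounded on bounded sets. Hence the functions of Lemma \ref{l:cut} belong to $W^{s,p}$ for small $s$, and $\mathcal W\ne\{0\}$. Theorem \ref{th:frac} now gives \eqref{V1} for some $R\ge1$. Since $X$ is geodesic and unbounded, for every $x$ there is $y$ with $\d(x,y)=2R$. Then $B_1(x)\subset B_{3R}(y)\setminus B_R(y)$, so
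\[
\mm(B_1(x))\le C(3R)^N(1+\log3R).
\]
This is c). The last assertion follows from the results recalled above.
\end{proof}

\end{document}
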